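\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand\I{\mathbb{I}}
\newcommand\R{\mathbb{R}}
\newcommand\dimZ{\dim_{\mathbb{Z}}}
\newcommand\calC{\mathcal{C}}
\newcommand\calU{\mathcal{U}}
\newcommand\cl{\operatorname{cl}}
\newcommand\diam{\operatorname{diam}}
\newcommand\ind{\operatorname{ind}}
\newcommand\preim{^{-1}}
\let\epsilon\varepsilon
\let\phi\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weakly infinite-dimensional homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every metrizable compactum $K$ embeds into a homogeneous Peano
continuum that is the union of a set of dimension at most one and countably
many compacta that map to $K$ with at most one-dimensional fibers.
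Hence an infinite-dimensional homogeneous continuum need not be strongly
infinite-dimensional. It can be countable-dimensional, with arbitrarily large
countable transfinite dimension, and it can be weakly infinite-dimensional
without being countable-dimensional. It can also have finite cohomological
dimension.

In the last section we use Whitney levels of hereditarily indecomposable
continua to prove that the product of two compacta of positive dimension
always contains a one-dimensional subset.
\end{abstract}

\maketitle

\section{Preliminaries}

All spaces are separable and metrizable, all maps are continuous, and a
\emph{compactum} is a nonempty compact space. Metrics are denoted by $d$, and
$d(f,g)$ is the uniform distance between two maps. We write $\I=[0,1]$.
Our reference for dimension theory is \cite{En}.

\subsection{Infinite-dimensional spaces}

A space is \emph{countable-dimensional} if it is a countable union of
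finite-dimensional subspaces. It is a \emph{$C$-space} if for every sequence
$(\calU_n)$ of open covers there are disjoint open families $\mathcal V_n$,
with $\mathcal V_n$ refining $\calU_n$, that together cover the space.
It is \emph{weakly infinite-dimensional} if it has no infinite essential
family of pairs of disjoint closed sets, and \emph{strongly
infinite-dimensional} otherwise. Each of the first three properties implies
the next. Pol's compactum \cite{Po81} is a $C$-space that is not
countable-dimensional. A compactum is countable-dimensional if and only if its
transfinite dimension $\ind$ is defined, and the values of $\ind$ on such
compacta are unbounded in $\omega_1$; see \cite[Chapter~7]{En}.

A countable union of $C$-subspaces is a $C$-space, because a disjoint family
of relatively open sets extends to a disjoint family of open sets.
The integral cohomological dimension $\dimZ$ satisfies the sum theorem for
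countably many closed sets, and Rubin \cite{Ru} proved that
$\dimZ(A\cup B)\le\dimZ A+\dimZ B+1$.

\begin{lemma}\label{lem.fibers}
Let $f:Z\to K$ be a map between compacta whose fibers have dimension at most
one. If $K$ is countable-dimensional, or a $C$-space, then so is $Z$.
Moreover $\dimZ Z\le\dimZ K+1$.
\end{lemma}

\begin{proof}
Hurewicz's theorem on closed maps gives $\dim f\preim[A]\le\dim A+1$ for all
$A\subseteq K$, which proves the first statement. The second is a case of the
theorem of Hattori and Yamada \cite{HY} that the preimage of a compact
$C$-space under a map of compacta whose fibers are $C$-spaces is a $C$-space.
The inequality follows from the Leray spectral sequence of $f$.
\end{proof}

\subsection{Common zeros}

Two partitions in general position do not meet inside a one-dimensional set.
We need this in the following form.

\begin{lemma}\label{lem.zeros}
Let $F$ be closed in a compactum $P$, with $\dim(P\setminus F)\le1$.
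Any functions $u_1,\dots,u_k:P\to\R$ can be uniformly approximated by functions
$v_1,\dots,v_k$ that agree with them on $F$, and no two of which have a common
zero in $P\setminus F$.
\end{lemma}

\begin{proof}
Work in the complete space of $k$-tuples that agree with the given one on $F$.
Let $i\ne j$ and let $C\subseteq P\setminus F$ be compact. The tuples for which
$v_i$ and $v_j$ have no common zero in $C$ form an open set. It is dense, by
Tietze's theorem and because a map from $C$ to $\R^2$ has no stable values
\cite[Theorem~VI~1]{HW}. Now apply Baire's theorem.
\end{proof}

\subsection{Peano continua}

A \emph{Peano continuum} is a locally connected continuum. It is a finite union
of arbitrarily small Peano continua, and its connected open subsets are
path-connected. A connected finite union of Peano continua is a Peano
continuum.

A map between compacta is \emph{monotone} if it is onto and has connected
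fibers; preimages of connected sets are then connected. An inverse limit of
Peano continua with monotone bonding maps is a Peano continuum \cite{Ca}.
We also use the following result, announced by Anderson.

\begin{theorem}[Wilson \cite{Wi}]\label{thm.wilson}
Every Peano continuum is a monotone image of the Menger curve.
\end{theorem}

\subsection{Whitney levels}\label{sub.whitney}

A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua
are disjoint or comparable. By Bing's theorem on partitions
\cite[Theorem~3.1]{HMP}, every compactum of dimension at least two contains a
nondegenerate continuum of this kind.

Let $X$ be such a continuum. Fix a Whitney map $\mu$ and numbers
$r_n\in(0,\mu(X))$ that tend to~$0$. Every $x\in X$ lies in exactly one
continuum $C_n(x)$ of the level $\mu\preim(r_n)$. The map
$C_n:X\to\mu\preim(r_n)$ is continuous and open, and $\diam C_n(x)\to0$.
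See \cite[Section~6]{HMP} for these facts, which go back to Kelley.

\section{Homogeneous continua}

A space is \emph{homogeneous} if its homeomorphism group acts transitively.
Every $n$-dimensional compactum embeds into an $n$-dimensional homogeneous
continuum, namely a Menger compactum \cite{Be}. Every compactum embeds into the
Hilbert cube, which is homogeneous by Keller's theorem \cite{Ke}. The Hilbert
cube is strongly infinite-dimensional, as is every infinite product of
nondegenerate continua, and one may ask whether a homogeneous compactum can lie
between these two extremes. We recall this question, and the one in
Section~\ref{sec.squares}, from Pol's problem list \cite{Po90}, though we have
not been able to check their wording there.

The results known to us are all restrictions. A homogeneous compactum that is a
countable union of \emph{closed} finite-dimensional sets is finite-dimensional,
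by Baire's theorem. Krupski \cite{Kr} proved that no finite-dimensional closed
set separates an infinite-dimensional homogeneous continuum, and Karassev,
Krupski, Todorov and Valov \cite{KKTV} obtained analogous theorems for several
other classes of separators. We know of no earlier homogeneous compactum that
is infinite-dimensional but not strongly so. The next theorem produces many.

\begin{theorem}\label{thm.main}
Every compactum $K$ embeds into a homogeneous Peano continuum
$$
X=X_0\cup Z_1\cup Z_2\cup\cdots,
$$
where $\dim X_0\le1$ and each $Z_n$ is compact and admits a map to $K$ whose
fibers have dimension at most one.
\end{theorem}

Lemma~\ref{lem.fibers} and the sum theorems that precede it give the following.

\begin{corollary}\label{cor.classes}
In Theorem~\ref{thm.main}, if $K$ is countable-dimensional then so is $X$, and
if $K$ is a $C$-space then so is $X$. Moreover $\dimZ X\le\dimZ K+3$. \qed
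\end{corollary}

\begin{corollary}
There are infinite-dimensional homogeneous Peano continua $X$ of each of the
following kinds.
\begin{enumerate}
\item $X$ is countable-dimensional and $\ind X\ge\alpha$, for any prescribed
      $\alpha<\omega_1$.
\item $X$ is a $C$-space, hence weakly infinite-dimensional, and $X$ is not
      countable-dimensional.
\item $\dimZ X\le5$. In particular $X$ contains no six-dimensional compactum.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take a countable-dimensional $K$ with $\ind K\ge\max\{\alpha,\omega\}$.
For (2) take Pol's compactum. For (3) take the compactum of Dydak and Walsh
\cite{DW}, which has $\dim K=\infty$ and $\dimZ K=2$, and recall that $\dimZ$
and $\dim$ agree on finite-dimensional compacta.
\end{proof}

The proof of Theorem~\ref{thm.main} occupies the next three sections, in which
$K$ is fixed. We obtain $X$ as a generic inverse limit of Peano continua with
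monotone bonding maps. This idea comes from Panagiotopoulos and Solecki
\cite{PS}, who used the projective Fra\"iss\'e method of Irwin and Solecki
\cite{IS} to reprove that the Menger curve is homogeneous. Approximate versions
of that method were developed by Barto\v s and Kubi\'s \cite{BK}.

Our continua are one-dimensional outside finitely many copies of a compactum
$T\supseteq K$. A bonding map may pull one-dimensional whiskers out of these
copies. The whiskers let us move an arbitrary point, and this gives
homogeneity. They can be avoided by the intersection of two partitions, and
this controls the dimension.

\section{Cones upon cones}

To pull out a whisker at a point we must first collapse a neighbourhood of that
point by a small map. In general $K$ has no such maps. We therefore attach
small cones to $K$, smaller cones to the result, and so on.

\subsection{The space $T$}

For $n\ge1$ let $\calU_n$ be a finite closed cover of $K$ by sets of diameter at
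most $4^{-n}$, such that every set of diameter at most $4^{-n-1}$ lies in one of
them. The closed balls of radius $4^{-n}/2$ about the points of a finite
$4^{-n-1}$-net will do.

We construct finite metric trees $\Delta_0\subseteq\Delta_1\subseteq\cdots$ with
root $o$, and a nonempty closed set $K_t\subseteq K$ for each of their
points~$t$. Some end points will be called \emph{tips}. Let $\Delta_0=\{o\}$ and
$K_o=K$. Given $\Delta_{n-1}$, choose a finite set $S_n\subseteq\Delta_{n-1}$
without tips such that every $t\in\Delta_{n-1}$ is within $4^{-n}$ of a point of
$S_n\cap[o,t]$. For every $s\in S_n$ and every $U\in\calU_n$ that meets $K_s$,
attach a segment $[s,e]$ of length $4^{-n}$ at $s$, and put $K_t=K_s\cap U$ for
$t\in(s,e]$. We say that this segment has \emph{generation}~$n$, and we call $e$
a tip. This defines $\Delta_n$.

The completion $\Delta$ of $\bigcup_n\Delta_n$ is a dendrite with a geodesic
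metric. The nearest-point retraction $\rho_n:\Delta\to\Delta_n$ moves points by
at most $4^{-n}/3$. Put $K_t=\bigcap_nK_{\rho_n(t)}$ for $t\in\Delta$. Then
$K_t\subseteq K_s$ whenever $s\in[o,t]$, so for each $k\in K$ the set
$\{t:k\in K_t\}$ is convex. The sets
$$
E=\{(k,t)\in K\times\Delta:k\in K_t\}\quad\text{and}\quad
E_n=E\cap(K\times\Delta_n)
$$
are compact.

\begin{lemma}\label{lem.tips}
If $n\ge1$, $t\in\Delta$ and $\emptyset\ne A\subseteq K_t$ with
$\diam A\le4^{-n-1}$, then there is a tip $e$ with $A\subseteq K_e$ and
$d(t,e)\le4^{-n+1}$.
\end{lemma}

\begin{proof}
Take $s\in S_n\cap[o,\rho_{n-1}(t)]$ within $4^{-n}$ of $\rho_{n-1}(t)$, take
$U\in\calU_n$ that contains~$A$, and use the segment attached for $s$ and~$U$.
\end{proof}

The slices $K_e\times\{e\}$, where $e$ is a tip, form a null sequence of
disjoint closed sets in~$E$. Collapse each of them to a point. This gives a
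compactum $T$ and a quotient map $\theta:E\to T$. The countably many images of
the slices are the \emph{apexes} of~$T$. Every other point $\theta(k,t)$ is
called \emph{labelled}, and its \emph{label} is~$k$. The label depends
continuously on the labelled point. The points with a given label form a space
that embeds into~$\Delta$, so it has dimension at most one. Also, $T$ contains
the copy $\theta[K\times\{o\}]$ of~$K$.

We say that a map $h$ \emph{respects labels} if, whenever $h(y)$ is labelled,
$y$ is labelled and has the same label.

\subsection{Collapsing a neighbourhood}

\begin{lemma}\label{lem.collapse}
For every $x\in T$ there are maps $\chi:T\to T$, arbitrarily close to the
identity, that respect labels and send some neighbourhood of $x$ to a single
apex.
\end{lemma}

\begin{proof}
Given $\eta>0$, we find $\phi:E\to\Delta$ such that
\begin{enumerate}
\item $k\in K_{\phi(k,t)}$ and $d(\phi(k,t),t)<\eta$ for all $(k,t)\in E$,
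\item $\phi$ sends each slice $K_e\times\{e\}$ to a single tip,
\item $\phi$ sends a neighbourhood of $\theta\preim(x)$ to a single tip.
\end{enumerate}
Then $(k,t)\mapsto(k,\phi(k,t))$ induces the required map.

Let $x=\theta(k_0,t_0)$ and choose $n\ge2$ with $6\cdot4^{-n}<\eta/2$. If $t_0$
is a tip, make sure that $t_0\in\Delta_n$. Put $s=\rho_n(t_0)$. If $t_0$ is a
tip, let $e=t_0$, $V=K$ and $\sigma\equiv1$. Otherwise let $V$ be a closed ball
about $k_0$ of diameter at most $4^{-n-1}$, and let $\sigma:K\to\I$ be a
Lipschitz function that is $1$ near $k_0$ and $0$ off~$V$. In that case let $e$
be a tip given by Lemma~\ref{lem.tips} for $V\cap K_s$. In both cases
$$
V\cap K_s\subseteq K_e\quad\text{and}\quad d(s,e)\le4^{-n+1}.
$$
Let $L$ be a Lipschitz constant for~$\sigma$. Take $N\ge n$ so large that
$(L+17)4^{-N}<\eta/2$ and that $\sigma=1$ on the closed ball of radius
$2\cdot4^{-N}$ about~$k_0$.

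\emph{Defining $\phi$ on $E_N$.}
No segment is ever attached at a tip, so $\rho_N(t_0)$ is a tip only if $t_0$
is. Hence $\rho_N(t_0)$ has a neighbourhood $J$ in the finite tree $\Delta_N$, of
diameter at most $4^{-n}$, that contains no tip other than possibly $t_0$, and
on which $K_t\subseteq K_{\rho_N(t_0)}\subseteq K_s$. Let $\tau:\Delta_N\to\I$ be
$1$ near $\rho_N(t_0)$ and $0$ off~$J$. For $(k,t)\in E_N$ let $\phi(k,t)$ be the
point of $[t,e]$ at distance $\sigma(k)\tau(t)\,d(t,e)$ from~$t$.

If $\sigma(k)\tau(t)>0$ then $k\in V\cap K_s\subseteq K_e$ and
$d(t,e)\le6\cdot4^{-n}<1$. So on $E_N$ we have $k\in K_{\phi(k,t)}$ and
$d(\phi(k,t),t)<\eta/2$, and $\phi$ is $L$-Lipschitz in~$k$. The slice at a tip of
$\Delta_N$ is sent to that same tip.

\emph{Extending $\phi$.}
Let $m>N$ and suppose that $\phi$ is defined on $E_{m-1}$, is $L$-Lipschitz
in~$k$, and satisfies $k\in K_{\phi(k,t)}$. Consider a segment $[s',e']$ of
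generation~$m$, and put $A=K_{e'}$ and $Y=\phi[A\times\{s'\}]$. Then
$\diam Y\le L4^{-m}$.

If $Y$ consists of a single tip, call that tip $e''$. Otherwise let $y$ be the
point of the convex hull of $Y$ that is nearest to~$o$. It lies on $[o,y']$ for
every $y'\in Y$, so $A\subseteq K_y$. Lemma~\ref{lem.tips} now gives a tip $e''$
with $A\subseteq K_{e''}$ and $d(y,e'')\le4^{-m+2}$. In both cases, for $k\in A$,
let $\phi(k,t)$ run through $[\phi(k,s'),e'']$ at constant speed as $t$ runs
through $[s',e']$.

This extends $\phi$ to $E_m$. The relation $k\in K_{\phi(k,t)}$ persists by
convexity. So does the Lipschitz constant, since the metric of a tree is convex.
On $E_m$ we have
$$
d\bigl(\phi(k,t),\phi(k,\rho_{m-1}(t))\bigr)\le(L+16)4^{-m}.
$$
Thus the maps $(k,t)\mapsto\phi(k,\rho_m(t))$ converge uniformly on~$E$. Their
limit extends $\phi$ and satisfies (1) and~(2).

To prove (3), let $(k,t)\in E$ be such that $\tau(\rho_N(t))=1$ and $\sigma=1$ on
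the closed $4^{-N}$-ball about~$k$. These points form a neighbourhood of
$\theta\preim(x)$. If $t\in\Delta_N$ then $\phi(k,t)=e$. If not, then $[o,t]$
leaves $\Delta_N$ along a segment whose set $A$ contains $k$ and has diameter at
most $4^{-N}$. For this segment $Y=\{e\}$. So $\phi$ has the constant value $e$
over it, and likewise over all later segments that are attached to it, directly
or indirectly. Again $\phi(k,t)=e$.
\end{proof}

\section{Marked continua}

This section describes the spaces and maps of our inverse sequence and shows
how to amalgamate them.

\subsection{Variants and morphisms}

By $\hat T$ we denote any space obtained from $T$ by attaching finitely many
finite trees, each at a single apex. The labelled points of $\hat T$ are those
of~$T$. Given maps $\alpha,\psi:T\to P$, we call $\psi$ a \emph{variant}
of~$\alpha$ if $\psi=\hat\alpha h$, where $h:T\to\hat T$ respects labels and
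$\hat\alpha:\hat T\to P$ extends~$\alpha$, for some such~$\hat T$.

\begin{lemma}\label{lem.variant}
A variant of a variant of $\alpha$ is a variant of~$\alpha$.
\end{lemma}

\begin{proof}
Let $\psi=\hat\alpha h$ with $h:T\to\hat T_1$, and let $\psi'=\hat\psi h'$ with
$h':T\to\hat T_2$. Attach each tree of $\hat T_2$ to $\hat T_1$ at the $h$-image
of its point of attachment. That image is not labelled, so we obtain a space
$\hat T_3$ of the permitted kind. Extend $h$ to $\hat h:\hat T_2\to\hat T_3$ by
the identity on these trees, and extend $\hat\alpha$ over them by~$\hat\psi$.
Then $\psi'=\hat\alpha\hat hh'$, and $\hat hh'$ respects labels.
\end{proof}

A \emph{marked continuum} is a Peano continuum $P$ with a finite nonempty set
$\Phi_P$ of embeddings $T\to P$, such that their images are pairwise disjoint
and the complement of the union of the images has dimension at most one.
A \emph{morphism} $f:B\to A$ of marked continua is a monotone map such that
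\begin{enumerate}
\item[(M1)] every $\alpha\in\Phi_A$ equals $f\beta$ for some $\beta\in\Phi_B$, and
\item[(M2)] for every $\beta\in\Phi_B$ the map $f\beta$ is a variant of a member
of~$\Phi_A$.
\end{enumerate}
Morphisms are closed under composition, by Lemma~\ref{lem.variant}.

\begin{lemma}\label{lem.mark}
Let $R$ be a Peano continuum and let $\psi_1,\dots,\psi_n:T\to R$ be maps. There
are a marked continuum $P$, with $\Phi_P=\{\phi_1,\dots,\phi_n\}$, and a monotone
map $r:P\to R$ such that $r\phi_i=\psi_i$ for all~$i$.
\end{lemma}

\begin{proof}
Lift the $\psi_i$ to embeddings into $R\times\I^\infty$ with disjoint images,
and let $F$ be the union of these images. By Theorem~\ref{thm.wilson} the Menger
curve maps monotonically onto $R\times\I^\infty$. Let $P$ be its quotient in
which each fiber over a point of $F$ is collapsed. The induced map
$P\to R\times\I^\infty$ is monotone and is a homeomorphism over~$F$. The rest of
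$P$ is an open subset of the Menger curve.
\end{proof}

\subsection{Lifting through a prescribed point}

\begin{lemma}\label{lem.lift}
For every marked continuum $A$ and $\eta>0$ there is $\delta>0$ with the
following property. Let $g:C\to A$ be a morphism, let $\psi$ be a variant of a
member of $\Phi_A$, and let $a\in A$ and $c\in C$ satisfy $d(a,g(c))<\delta$.
Then some variant $\psi'$ of a member of $\Phi_C$ satisfies
$d(g\psi',\psi)<\eta$ and has the constant value $c$ on $\psi\preim[O]$, for some
neighbourhood $O$ of~$a$.
\end{lemma}

\begin{proof}
Choose $\delta_1<\eta$ such that every subset of $A$ of diameter at most
$3\delta_1$ lies in a connected open set of diameter less than~$\eta$. Choose
$\delta\le\delta_1/2$ such that every subset of diameter at most $2\delta$ lies in
a connected open set of diameter less than~$\delta_1$. The preimages under $g$ of
connected open sets are path-connected. Write $\psi=\hat\alpha h$, with
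$\alpha\in\Phi_A$ and $h:T\to\hat T$, and take $\gamma\in\Phi_C$ with
$g\gamma=\alpha$.

We first find a variant $\gamma_1$ of $\gamma$ such that
$d(g\gamma_1,\alpha)<\delta_1$ and $\gamma_1=c$ near $\alpha\preim(a)$. If
$a\notin\alpha[T]$ take $\gamma_1=\gamma$. Otherwise $\alpha\preim(a)$ is a single
point~$x$. Take $\chi$ from Lemma~\ref{lem.collapse} with
$d(\alpha\chi,\alpha)<\delta$. It sends an open neighbourhood $V$ of $x$ to an
apex~$v$, and we may assume that $\alpha[V]$ lies in the $\delta$-ball about~$a$.
This ball also contains $g\gamma(v)=\alpha\chi(x)$ and $g(c)$, and it lies in a
connected open set $U$ of diameter less than~$\delta_1$. Let $\lambda$ be a path
in $g\preim[U]$ from $\gamma(v)$ to~$c$. Let $\sigma:T\to\I$ be $1$ near $x$ and
$0$ off~$V$. Put $\gamma_1=\lambda\sigma$ on $V$ and $\gamma_1=\gamma\chi$
elsewhere. This is a variant of $\gamma$, through a single arc attached at~$v$,
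and it is as required.

Next we extend $\gamma_1$ to $\hat\gamma_1:\hat T\to C$. Subdivide the trees of
$\hat T$ so that $\hat\alpha$ maps each edge to a set of diameter less
than~$\delta$. We also require that an edge at a point of attachment meets
$\hat\alpha\preim(a)$ only if that point belongs to $\hat\alpha\preim(a)$. Let
$\hat\gamma_1=c$ on all edges that meet $\hat\alpha\preim(a)$; this agrees
with~$\gamma_1$. Send each remaining vertex $y\notin T$ to a point of
$g\preim(\hat\alpha(y))$. So far $g\hat\gamma_1$ is within $\delta_1$
of~$\hat\alpha$. For a remaining edge $\ell$, the set $\hat\alpha[\ell]$ and the
$g\hat\gamma_1$-images of the two ends of $\ell$ lie in one connected open set of
diameter less than~$\eta$. Map $\ell$ to a path in the preimage of that set.

Now $d(g\hat\gamma_1,\hat\alpha)<\eta$, and $\hat\gamma_1=c$ on a neighbourhood of
$\hat\alpha\preim(a)$. By compactness this neighbourhood contains
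$\hat\alpha\preim[O]$ for some neighbourhood $O$ of~$a$. Put
$\psi'=\hat\gamma_1h$ and apply Lemma~\ref{lem.variant}.
\end{proof}

\subsection{Amalgamation}

In the next lemma it is the last clause that will give homogeneity.

\begin{lemma}\label{lem.amalgam}
For every marked continuum $A$ and $\epsilon>0$ there is
$\delta=\delta(A,\epsilon)>0$ with the following property. Let $f:B\to A$ and
$g:C\to A$ be morphisms, and let $a\in A$, $b\in B$ and $c\in C$ satisfy
$d(a,f(b))<\delta$ and $d(a,g(c))<\delta$. Then there are a marked
continuum~$D$, morphisms $w:D\to A$, $p:D\to B$ and $q:D\to C$, and an open
neighbourhood $O$ of $a$, such that $d(fp,w)<\epsilon$, $d(gq,w)<\epsilon$, and
$$
p(z)=b\ \text{ or }\ q(z)=c\qquad\text{whenever }w(z)\in O.
$$
\end{lemma}

\begin{proof}
Cover $A$ by finitely many Peano continua $W_i$ of diameter less than
$\epsilon/2$. Write $i\sim j$ if $W_i\cap W_j\neq\emptyset$. Let $\eta>0$ be less
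than the distance between any two disjoint members of this cover. Let
$\delta\le\eta$ be given by Lemma~\ref{lem.lift}.

Enlarge the continua $f\preim[W_i]$ slightly to Peano continua $B_i\subseteq B$,
such that $\diam f[B_i]<\epsilon/2$ and such that $B_i$ meets $B_j$ only if
$i\sim j$. Then $B_i^*=\bigcup_{j\sim i}B_j$ is a Peano continuum, and for
$a'\in W_i$ and $y\in B$ we have
$$
d(a',f(y))<\eta\ \Longrightarrow\ y\in B_i^*\ \Longrightarrow\
d(a',f(y))<\epsilon. \eqno(*)
$$
Define $C_i$ and $C_i^*$ in the same way. In particular $b\in B_i^*$ and
$c\in C_i^*$ whenever $a\in W_i$.

By Lemma~\ref{lem.lift} we can choose, for each $\beta\in\Phi_B$, a variant
$\beta'$ of a member of $\Phi_C$ with $d(g\beta',f\beta)<\eta$ and $\beta'=c$ on
$(f\beta)\preim[O_1]$. Symmetrically we choose, for each $\gamma\in\Phi_C$, a
variant $\gamma'$ of a member of $\Phi_B$ with $d(f\gamma',g\gamma)<\eta$ and
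$\gamma'=b$ on $(g\gamma)\preim[O_1]$. Here $O_1$ is one open neighbourhood
of~$a$ that serves for all $\beta$ and~$\gamma$. We take it so small that it
meets only those $W_i$ that contain~$a$.

Let $R_i$ be a finite, possibly empty, union of Peano continua such that
$W_i\setminus O_1\subseteq R_i\subseteq W_i\setminus\{a\}$. Put
$O=A\setminus\bigcup_iR_i$, and define $R\subseteq A\times B\times C$ by
$$
R=\bigcup_i\bigl(R_i\times B_i^*\times C_i^*\bigr)\ \cup
\bigcup_{i:\,a\in W_i}W_i\times
\bigl((B_i^*\times\{c\})\cup(\{b\}\times C_i^*)\bigr).
$$
We claim that the three projections of $R$ are monotone.

The fiber of $R$ over $a'\in A$ is a union of connected sets, one for each $i$
with $a'\in W_i$. This set is $B_i^*\times C_i^*$ if $a'\in R_i$, and it is
$(B_i^*\times\{c\})\cup(\{b\}\times C_i^*)$ otherwise. If $a'\notin O_1$ then all
the sets are of the first kind and contain $f\preim(a')\times g\preim(a')$. If
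$a'\in O_1$ then they all contain $(b,c)$. So the projection onto $A$ is
monotone. It follows that $R$ is connected, hence a Peano continuum.

The fiber of $R$ over $y\in B$ projects onto $H=\bigcup\{W_i:y\in B_i^*\}$. This
set is a continuum, because the $W_j$ with $y\in B_j$ meet pairwise and each
$W_i$ with $y\in B_i^*$ meets one of them. The part of the fiber over a point
$a'\in H$ is a union of sets of the form $C_i^*$ or $\{c\}$, with $a'\in W_i$.
If $a'\notin O_1$ they all contain $g\preim(a')$, and if $a'\in O_1$ they all
contain~$c$. So the fiber maps monotonically onto $H$ and is connected. The
projection onto $C$ is symmetric, and the claim is proved.

The maps $(f\beta,\beta,\beta')$ send $T$ into~$R$. Indeed, if
$f\beta(y)\in W_i$ then $\beta(y)\in B_i^*$ and $\beta'(y)\in C_i^*$ by~$(*)$. If
moreover $f\beta(y)\notin R_i$ then $f\beta(y)\in O_1$, so $a\in W_i$ and
$\beta'(y)=c$. In the same way the maps $(g\gamma,\gamma',\gamma)$ send $T$
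into~$R$.

Apply Lemma~\ref{lem.mark} to $R$ and all these maps. We get a marked continuum
$D$ and a monotone map $r:D\to R$. Let $w$, $p$ and $q$ be the coordinates
of~$r$. They are monotone, and (M1) and (M2) can be read off from the
coordinates of $(f\beta,\beta,\beta')$ and $(g\gamma,\gamma',\gamma)$. The two
inequalities follow from~$(*)$, and the last clause from the definitions of $R$
and~$O$.
\end{proof}

\section{The limit}

We now construct the continuum of Theorem~\ref{thm.main} and verify its
properties.

\subsection{The inverse sequence}

Fix a metric and a countable dense subset in each marked continuum that we
meet. Lemma~\ref{lem.mark} provides a marked continuum~$P_0$. There is a
countable category $\calC$ of marked continua and morphisms, containing~$P_0$,
such that in Lemma~\ref{lem.amalgam} we can take $w$, $p$ and $q$ in $\calC$
whenever $f$ and $g$ are in~$\calC$, $\epsilon$ is rational, and $b$ and $c$
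belong to the chosen dense sets.

This is a closing-off argument of L\"owenheim--Skolem type; compare
\cite[Section~5]{HMP}. The only point to check is that $a$ is allowed to be
arbitrary. But a solution $(D,w,p,q,O)$ for $a$ is also a solution for every
other point of~$O$. So, by the Lindel\"of property, countably many solutions
suffice for given $f$, $g$, $\epsilon$, $b$ and~$c$.

We build an inverse sequence $(P_n,\pi^n_m)$ in $\calC$ with the following
property.
\begin{itemize}
\item[(E)] If $f:B\to P_m$ is in $\calC$ and $\epsilon>0$, then there are $n>m$
and $g:P_n\to B$ in $\calC$ with $d(fg,\pi^n_m)<\epsilon$.
\end{itemize}
There are countably many triples $(m,f,\epsilon)$ with $\epsilon$ rational, and
we treat each of them at some stage $n\ge m$. At that stage apply
Lemma~\ref{lem.amalgam} to $\pi^n_m$, $f$ and $\epsilon/2$, with any $a$ and with
suitable $b$ and $c$ from the dense sets. Put $P_{n+1}=D$, $\pi^{n+1}_n=p$
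and~$g=q$.

Let $X$ be the limit, with projections $\pi_n$, and write $x_n=\pi_n(x)$. It is a
Peano continuum. By (M1) there are $\phi_n\in\Phi_{P_n}$ with
$\pi^{n+1}_n\phi_{n+1}=\phi_n$. Together they embed $T$, and hence $K$, into~$X$.

\subsection{Homogeneity}

We first strengthen (E) so that it controls one point.

\begin{lemma}\label{lem.pointed}
For all $m$ and $\epsilon>0$ there is $\delta_m(\epsilon)>0$ with the following
property. Let $x\in X$, let $f:B\to P_m$ be in $\calC$, let $b\in B$ satisfy
$d(f(b),x_m)<\delta_m(\epsilon)$, and let $U$ be a neighbourhood of~$b$. Then for
all large $n$ there is $g:P_n\to B$ in $\calC$ with $d(fg,\pi^n_m)<\epsilon$ and
$g(x_n)\in U$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is rational. Put
$\delta_m(\epsilon)=\delta(P_m,\epsilon/2)$. After moving $b$ slightly inside $U$
we may assume that it belongs to the dense set. Apply Lemma~\ref{lem.amalgam} to
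two copies of~$f$, with $a=x_m$ and $c=b$, to get $w$, $p$, $q$ and~$O$. By (E)
there is $v:P_n\to D$ in $\calC$ such that $wv$ is within $\epsilon/2$
of~$\pi^n_m$, and so close to it that $wv(x_n)\in O$. One of the maps $pv$ and
$qv$ sends $x_n$ to~$b$; call it~$g$. For larger $n$ compose $g$ with a bonding
map.
\end{proof}

The statement of this lemma does not depend on the metrics. So from now on we
assume that the bonding maps do not increase distances, and also that
$\delta_m(\epsilon)\le\epsilon$. What follows is an approximate back-and-forth
argument, in the manner of Brown \cite{Br} and Mioduszewski~\cite{Mi}.

\begin{proof}[Proof that $X$ is homogeneous]
As $X$ is connected, it suffices to show that the orbits of its homeomorphism
group are open. So let $x,y\in X$ satisfy $d(x_0,y_0)<\delta_0(1)$. Put $z^k=x$
for even $k$ and $z^k=y$ for odd~$k$. We construct numbers $n_0<n_1<\cdots$,
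numbers $\epsilon_k>0$ and maps $g_k:P_{n_{k+1}}\to P_{n_k}$ in $\calC$ such that
\begin{enumerate}
\item $d\bigl(g_k(z^{k+1}_{n_{k+1}}),z^k_{n_k}\bigr)<\delta_{n_k}(\epsilon_k)$,
\item $\epsilon_{k+1}\le\epsilon_k/2$, and points within $4\epsilon_{k+1}$ of each
      other have $g_k$-images within $\epsilon_k$ of each other,
\item $d(g_kg_{k+1},\pi^{n_{k+2}}_{n_k})<\epsilon_k$.
\end{enumerate}
Start with $n_0=0$, $n_1=1$, $\epsilon_0=1$ and $g_0=\pi^1_0$. Given $g_k$ and
$\epsilon_k$, choose $\epsilon_{k+1}$ as in~(2). Apply Lemma~\ref{lem.pointed} to
$n_k$, $\epsilon_k$, the point $z^k=z^{k+2}$, the map $g_k$ and
$b=z^{k+1}_{n_{k+1}}$. For $U$ take the ball of radius
$\delta_{n_{k+1}}(\epsilon_{k+1})$ about~$b$. This gives $n_{k+2}$ and~$g_{k+1}$.

Put $G_k=g_k\pi_{n_{k+1}}$. By (2) and (3), both $\pi^{n_{k+2}}_{n_k}G_{k+2}$ and
$G_k$ are within $\epsilon_k$ of $g_kg_{k+1}G_{k+2}$. So the $G_k$ with even $k$
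converge, coordinate by coordinate, to a map $H_0:X\to X$, and those with odd $k$
converge to a map $H_1:X\to X$. Moreover
$$
d(\pi_{n_k}H_i,G_k)\le4\epsilon_k\qquad\text{if }k\equiv i\pmod 2.
$$
For such $k$ the map $\pi_{n_k}H_iH_{1-i}$ is within $4\epsilon_k$ of
$g_k\pi_{n_{k+1}}H_{1-i}$. By (2) this is within $\epsilon_k$ of $g_kG_{k+1}$,
which by (3) is within $\epsilon_k$ of~$\pi_{n_k}$. Hence $H_0$ and $H_1$ are
mutually inverse. Finally (1) gives
$d(\pi_{n_k}H_0(y),x_{n_k})\le5\epsilon_k$ for even~$k$, so $H_0(y)=x$.
\end{proof}

\subsection{Dimension}

Let $F_m$ be the union of the marked copies of $T$ in~$P_m$. Its points inherit
labels from~$T$. Call a finite sequence of real functions on $P_m$ \emph{good}
if every common zero of two of its terms is a labelled point of~$F_m$.

\begin{lemma}\label{lem.good}
Let $u_1,\dots,u_k$ be good on $P_m$, let $u:P_{m+1}\to\R$ and let $\epsilon>0$.
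Write $\pi=\pi^{m+1}_m$. There is a good sequence $v_1,\dots,v_{k+1}$ on
$P_{m+1}$ such that $d(v_i,u_i\pi)<\epsilon$ for $i\le k$ and
$d(v_{k+1},u)<\epsilon$, and such that for $i<j\le k$ the map $\pi$ sends each
common zero of $v_i$ and $v_j$ to a common zero of $u_i$ and $u_j$ with the same
label.
\end{lemma}

\begin{proof}
Let $\beta\in\Phi_{P_{m+1}}$ and write $\pi\beta=\hat\alpha h$, with
$\alpha\in\Phi_{P_m}$ and $h:T\to\hat T$. By Lemma~\ref{lem.zeros} we can
approximate the functions $u_i\hat\alpha$ by functions $\hat u_i$ that equal
$u_i\alpha$ on~$T$, and no two of which have a common zero in
$\hat T\setminus T$. For $i\le k$ define $v_i$ on $\beta[T]$ by
$v_i\beta=\hat u_ih$.

Suppose that $v_i$ and $v_j$ both vanish at $\beta(y)$, where $i<j\le k$. Then
$h(y)\in T$, and $\pi\beta(y)=\alpha h(y)$ is a common zero of $u_i$ and~$u_j$.
So $h(y)$ is labelled, and $y$ is labelled with the same label.

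Do this for every $\beta$, and extend each $v_i$ from $F_{m+1}$ to a function on
$P_{m+1}$ close to $u_i\pi$. Let $v_{k+1}$ be $u$ plus a small constant, chosen so
that $v_{k+1}$ vanishes at none of the countably many apexes in~$F_{m+1}$.
A second application of Lemma~\ref{lem.zeros} removes all common zeros outside
$F_{m+1}$.
\end{proof}

\begin{proof}[Decomposing $X$]
Choose functions $w_m:P_m\to\R$ such that $\{w_m\pi_m:m\ge1\}$ is dense in
$C(X,\R)$. Starting from the empty sequence on $P_0$, we construct good sequences
$u^m_1,\dots,u^m_m$ on~$P_m$. To pass from $m$ to $m+1$ we apply
Lemma~\ref{lem.good} with $u=w_{m+1}$ and a number $\epsilon_m$.

Let $\epsilon_0=1$. For $m\ge1$ the number $\epsilon_m$ is chosen as follows. Let
$Z^m_{ij}$ be the set of common zeros of $u^m_i$ and $u^m_j$. If
$i<j\le l\le m$ then $\pi^m_l[Z^m_{ij}]\subseteq Z^l_{ij}$. So by compactness we
can take $\epsilon_m\le\epsilon_{m-1}/2$ such that, for all these $i$, $j$, $l$
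and all $z\in P_m$,
$$
|u^m_i(z)|,\ |u^m_j(z)|\le2\epsilon_m\quad\Longrightarrow\quad
d(\pi^m_l(z),Z^l_{ij})<1/m.
$$
Here the distance to the empty set is infinite.

The limits $u_i=\lim_mu^m_i\pi_m$ exist, and $d(u_i,u_i^m\pi_m)\le2\epsilon_m$.
Since $d(u_i,w_i\pi_i)\to0$, the $u_i$ are dense in $C(X,\R)$, and they remain so
if one of them is omitted. For $i<j$ let $Z_{ij}$ be the set of common zeros of
$u_i$ and~$u_j$. If $x\in Z_{ij}$ then the displayed implication shows that
$x_l\in Z^l_{ij}$ for every $l\ge j$.

By Lemma~\ref{lem.good} all these points $x_l$ have the same label. Sending $x$
to that label defines a map $Z_{ij}\to K$. Its fiber over $k$ is a closed subset
of the inverse limit of the compact sets $\{z\in Z^l_{ij}:z\text{ has label }k\}$.
These sets have dimension at most one, hence so does the fiber.

It remains to consider $X_0=X\setminus\bigcup_{i<j}Z_{ij}$. The sets $\{u_i>0\}$
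form a base for~$X$. In $X_0$ the boundary of the trace of $\{u_i>0\}$ is
contained in $L_i=X_0\cap u_i\preim(0)$. No $u_j$ with $j\ne i$ vanishes on~$L_i$,
so the sets $\{u_j>0\}$ with $j\neq i$ trace a clopen base on~$L_i$. Thus
$\dim X_0\le1$. This completes the proof of Theorem~\ref{thm.main}.
\end{proof}

\begin{remark}
It is necessary to intersect two partitions here. If $K$ is the one-point
compactification of the sum of the cubes $\I^n$, then every $Z_{ij}$ is a
countable union of finite-dimensional compacta, whereas no finite-dimensional
closed set separates~$X$ \cite{Kr}.
\end{remark}

\begin{remark}
Our argument does not show that $X$ is weakly infinite-dimensional when $K$ is
weakly infinite-dimensional but not a $C$-space.
\end{remark}

\section{Squares}\label{sec.squares}

We end with a second problem on infinite-dimensional compacta. Walsh \cite{Wa}
constructed one in which no subset, closed or not, has positive finite
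dimension. We show that a square can never be like this. The closest earlier
result is due to Levin \cite{Le}. He proved, by means of cohomological
dimension, that the product of \emph{three} hereditarily infinite-dimensional
compacta contains a one-dimensional compactum.

\begin{theorem}\label{thm.square}
The product of two compacta of positive dimension contains a one-dimensional
subset.
\end{theorem}

We use the maps $C_n$ from Section~\ref{sub.whitney}.

\begin{lemma}\label{lem.generic}
Let $X$ be a nondegenerate hereditarily indecomposable continuum. There are a
function $g:X\to\R$ and a zero-dimensional dense $G_\delta$-set $X_0\subseteq X$
such that $g$ is not constant on $X_0\cap C_n(x)$, for any $x\in X_0$ and
any~$n$.
\end{lemma}

\begin{proof}
Choose a countable dense subset of each level $\mu\preim(r_n)$. By Baire's
theorem some $g$ is constant on none of the chosen continua. As $C_n$ is
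continuous and open, the points $x$ for which $g$ is not constant on $C_n(x)$
form a dense open set. Let $G_0$ be a zero-dimensional dense $G_\delta$-set
contained in all these open sets.

If $G$ is dense and open and $B$ is open, then $C_n[B]\setminus C_n[B\cap G]$ is
nowhere dense, and so is its preimage under~$C_n$. Letting $B$ run through a
countable base, we see that $G\cap C_n(x)$ is dense in $C_n(x)$ for all $x$
outside a meager set. Hence there are dense $G_\delta$-sets
$G_0\supseteq G_1\supseteq\cdots$ such that $G_k\cap C_n(x)$ is dense in $C_n(x)$
for all $n$ and all $x\in G_{k+1}$. Put $X_0=\bigcap_kG_k$. If $x\in X_0$ then
$X_0\cap C_n(x)$ is dense in $C_n(x)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.square}]
If one factor is one-dimensional there is nothing to prove. Otherwise we may pass
to subspaces and assume that the factors $X$ and $Y$ are nondegenerate
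hereditarily indecomposable continua. Take $X_0$ and $g$ for~$X$, and $Y_0$ and
$h$ for~$Y$, as in Lemma~\ref{lem.generic}. Let $(u_i)$ and $(v_j)$ be dense
sequences in $C(X,\R)$ and $C(Y,\R)$, and put
\begin{align*}
E_1&=\{(x,y)\in X\times Y_0:u_i(x)\ne h(y)\text{ for all }i\},\\
E_2&=\{(x,y)\in X_0\times Y:v_j(y)\ne g(x)\text{ for all }j\}.
\end{align*}
The sets $\{(x,y):u_i(x)>h(y),\ y\in V\}$, with $V$ clopen in $Y_0$, trace a
clopen base on~$E_1$. So $\dim E_1\le0$, and likewise $\dim E_2\le0$. Hence
$E=(X_0\times Y_0)\cup E_1\cup E_2$ has dimension at most two. We show that $E$
is connected. Then either $E$ or the boundary of one of its open subsets is
one-dimensional.

The set $W=(X_0\times Y)\cup(X\times Y_0)$ is a connected $G_\delta$-set. The
difference $W\setminus E$ is a countable union of sets that are closed in~$W$.
Each of them has the form
$$
\{(x,y)\in X_0\times H:v_j(y)=g(x)\},
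\qquad H\subseteq Y\setminus Y_0\text{ compact},\eqno(\dagger)
$$
or the symmetric form.

Suppose that $E$ is covered by disjoint nonempty open subsets $O$ and $O'$ of
$X\times Y$. As $E$ is dense, their closures cover~$W$. So
$S=W\cap\cl O\cap\cl O'$ is nonempty. It is a $G_\delta$-set that misses~$E$. By
Baire's theorem and symmetry we may assume that, for some open box $U\times V$,
the set $S\cap(U\times V)$ is nonempty and contained in a set of the
form~$(\dagger)$.

If $y'\in V\cap Y_0$ then $U\times\{y'\}$ lies in $W$ and misses~$S$. So every
continuum in $U\times\{y'\}$ that meets $O$ lies in $\cl O$. Take
$(x,y)\in S\cap(U\times V)$ and $n$ with $C_n(x)\subseteq U$. The point $(x,y)$ is
a limit of points $(x',y')\in O$ with $y'\in Y_0$, and $C_n$ is continuous.
Therefore $C_n(x)\times\{y\}\subseteq\cl O$. In the same way
$C_n(x)\times\{y\}\subseteq\cl O'$. Thus
$$
(X_0\cap C_n(x))\times\{y\}\subseteq S\cap(U\times V).
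$$
By $(\dagger)$ we have $x\in X_0$, and $g$ has the constant value $v_j(y)$ on
$X_0\cap C_n(x)$. This contradicts Lemma~\ref{lem.generic}.
\end{proof}

\begin{remark}
The subset found above need not be closed. We do not settle Levin's question
\cite{Le} whether the product of two hereditarily infinite-dimensional compacta
can be hereditarily infinite-dimensional, which concerns closed subsets.
\end{remark}

\end{document}
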